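\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\la{\lambda}
\def\A{\mathcal A}
\def\Sw{\mathcal S}
\def\Cp{\mathbb C_+}
\def\Cb{\overline{\mathbb C}_+}
\def\db{\bar\partial}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Localized solutions of the nonholonomically deformed mKdV, KdV and AKNS equations and their existence, uniqueness and amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonholonomic deformation of the mKdV equation and the two-fold AKNS hierarchy containing it are known to have Lax pairs and accelerating solitons. We solve their Cauchy problem in the Schwartz class for the focusing reduction, for every order of dispersion and of deformation, with no restriction on eigenvalues or spectral singularities. A solution exists only if one of the scattering coefficients $b$, $a$ vanishes to infinite order at the origin. The first condition gives a unique global isospectral solution. The second occurs only for the first order deformation and gives localized pulses which exchange mass with the boundaries. Under amplification these are not unique, and they are parametrized exactly by one free smooth function. The N-solitons are characterized by a sharp decay condition, and the Cauchy problem is solved also for the deformed KdV hierarchy.
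\end{abstract}

\noindent{\it Short title}: Localized solutions of nonholonomic deformations\\
PACS: 02.30.Ik, 02.30.Jr, 05.45.Yv\\
{\it Key Words} Nonholonomic deformation, deformed mKdV, KdV and AKNS systems, two-fold hierarchy, Cauchy problem, spectral singularity, conservation law, N-soliton.

\section{Introduction}

The sixth order Korteweg--de Vries (KdV) equation found in \cite{karasu} was recognized by Kupershmidt \cite{kuper} as the KdV equation driven by a function which obeys a differential constraint in $x$. This nonholonomic deformation (NHD) was later shown to have accelerating solitons \cite{kundu08}, to be related to self-consistent sources \cite{yao} and to be bi-Hamiltonian \cite{kkvv}. Kundu, Sahadevan and Nalinidevi \cite{ksn} carried it over to the modified KdV (mKdV) equation and to the AKNS system \cite{akns}; see also \cite{kundu09}. Their deformed mKdV (dmKdV) equation can be written as
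\begin{equation}
v_t-v_{xxx}-6v^2v_x=w,\qquad w_x=2vp,\qquad p_x=-2vw, \label{dmkdv}
\end{equation}
with $p\to c(t)$ as $x\to-\infty$. For constant $c$ its potential form is the equation of \cite{kks}. In \cite{ksn} it is given a Lax pair, a two-fold hierarchy and N-soliton solutions by the inverse scattering transform (IST), with $p\to c(t)$ at both ends. Its integrals of motion are found there to be those of the undeformed equation.

These results do not tell which localized profiles can evolve under (\ref{dmkdv}), or whether the evolution is unique. It has also been questioned whether the IST reaches all solutions of such equations \cite{ggi}. The difficulty is that the time Lax operator has a pole at $\la=0$, on the continuous spectrum. Its effect has been studied for two related equations without the mKdV terms. For the light-cone sine-Gordon equation rapid decay persists only under infinitely many constraints, which make the reflection coefficient vanish to infinite order at the origin \cite{kn,ft}. For the Maxwell--Bloch system a pulse can invert the medium and gain energy, and the amplifier problem has many solutions \cite{zakharov,gzm}. Li and Miller \cite{lm} proved, in the absence of eigenvalues and spectral singularities, that the causal solution generically loses its integrability in space at once and that non-causal solutions are not unique.

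We give here a necessary and sufficient condition for the existence of a Schwartz class solution, for every member of the focusing two-fold hierarchy and every Schwartz datum. The solutions are of two types. Those of the first type include the solitons of \cite{ksn} and conserve all the usual integrals. Those of the second type have $p\to-c(t)$ as $x\to+\infty$, and for them
\[
\frac d{dt}\int v^2dx=2c(t).
\]
Thus an NHD can change an integral of motion of a rapidly decreasing field. We find all such solutions for $c>0$, and we show that they do not occur for deformations of higher order.

Solutions of the second type have a spectral singularity of infinite order at the pole of the Lax operator, so the usual IST does not apply. We use instead the Jost vectors of the two half-lines. Cutting the potential in two is an idea of Zhou \cite{zhou}, and related factorizations appear in \cite{ds,tt}. We add a Bezout partner of one Jost vector, which reduces the time evolution to the factorization of a smooth positive matrix. The freedom in choosing this partner is exactly the non-uniqueness of the solution.

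The paper is arranged as follows. Section 2 treats the dmKdV equation, its conserved quantities and its solitons. Section 3 treats the deformed KdV (dKdV) equation and its hierarchy. Section 4 extends the results of section 2 to the two-fold AKNS hierarchy, and section 5 contains concluding remarks.

\section{Localized solutions of the deformed mKdV equation}

We allow the field to be complex and consider
\begin{equation}
q_t-q_{xxx}-6|q|^2q_x=w,\qquad w_x=2qp,\qquad p_x=-2\,{\rm Re}(\bar qw), \label{cmkdv}
\end{equation}
with $p$ real. This is the zero curvature condition $U_t-V_x+[U,V]=0$ for
\begin{gather}
U=i\la\sigma^3+iQ,\qquad V=i(\omega R)_+-\frac i{2\la}G,\qquad \omega=-4\la^3,\label{lax}\\
Q=\mat0q{\bar q}0,\qquad G=\mat p{-iw}{i\bar w}{-p}.\nonumber
\end{gather}
Here $R=\sigma^3+Q/\la+\dots$ is the unique formal series with this leading term satisfying $R_x=[U,R]$ and $R^2=1$, and $(\cdot)_+$ is the polynomial part in $\la$. Except where real solutions are discussed, $\omega$ may be any real polynomial throughout this section.

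Let $I=[0,t_1]$ with $t_1$ arbitrary, and let $\Sw$ be the Schwartz class on the line. We call a smooth solution {\it localized} if $q\in C^\infty(I;\Sw)$. By (\ref{cmkdv}), $w$ and $p_x$ are then in $C^\infty(I;\Sw)$ as well, so $p$ has smooth limits $c^\pm(t)$ as $x\to\pm\infty$. We prescribe only $c^-=c$, and put $\tau(t)=\int_0^tc$. The functions $w,p$ are determined by $q$ and $c$.

Let $\Phi_\pm$ solve $\Phi_x=U\Phi$ with $\Phi_\pm e^{-i\la x\sigma^3}\to1$ as $x\to\pm\infty$. The Jost vectors
\[
\mu=e^{-i\la x}\Phi_+e_1,\qquad \nu=e^{i\la x}\Phi_-e_2
\]
are holomorphic in the upper half-plane $\Cp$. For $m=(m_1,m_2)^T$ write $m^\perp=(-\bar m_2,\bar m_1)^T$. For real $\la$ the Jost vectors have unit length and
\begin{equation}
\nu=a\mu^\perp+be^{2i\la x}\mu,\qquad a=\det(\mu,\nu),\qquad |a|^2+|b|^2=1. \label{ab}
\end{equation}
A smooth function is called {\it flat} at a point if it vanishes there with all its derivatives. The subscript $0$ refers to the initial datum $q_0$. Let $s_0\ge0$ be the largest $s$ for which $a_0e^{is/\la}$ is bounded in $\Cp$. It is the exponent at the origin of the singular inner factor of $a_0$.

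\medskip\noindent{\bf Result 1.} {\it Let $c$ be smooth and not identically zero on $I$, and let $q_0\in\Sw$. A localized solution with $q(0)=q_0$ exists if and only if one of the following two mutually exclusive conditions holds.

{\rm Type I.} $b_0$ is flat at $\la=0$. The solution is then unique, $c^+=c$, and
\begin{equation}
a=a_0,\qquad b=b_0\,e^{2i\omega t-i\tau/\la}. \label{typeI}
\end{equation}

{\rm Type II.} $a_0$ is flat at $\la=0$ and $\tau(t)\ge-s_0$ on $I$. Every solution then has $c^+=-c$ and
\begin{equation}
a=a_0\,e^{-i\tau/\la},\qquad b=b_0\,e^{2i\omega t},\qquad \int|q|^2dx=\int|q_0|^2dx+2\tau. \label{typeII}
\end{equation}
If $c\le0$ on $I$ the solution is unique. If $c>0$ on $I$ the solutions are in one-to-one correspondence $\psi\mapsto q_\psi$ with the smooth complex functions on $[0,\tau(t_1)]$ that are flat at $0$. Moreover $q_\psi(t)=q_{\psi'}(t)$ if and only if $\psi=\psi'$ on $[0,\tau(t)]$.

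For real $q_0$ the same conditions govern the existence of real solutions, that is, of solutions of (\ref{dmkdv}). In the last case these correspond to real $\psi$.}

\medskip
The proof occupies sections 2.1--2.4.

\subsection{Scattering data of an arbitrary localized field}

Let $\Gamma=\mathbb R\cup\{\infty\}$ and $\Cb=\Cp\cup\Gamma$, a closed disc on the Riemann sphere. Let $\A$ be the algebra of functions holomorphic in $\Cp$ and smooth on $\Cb$. Its elements are the sums of a constant and $\int_0^\infty F(s)e^{2i\la s}ds$, with $F$ of Schwartz class on $[0,\infty)$. We write $H^2$ for the Hardy space of $\Cp$. The following standard facts will be used.

\begin{itemize}
\item[(a)] If $m\in\A^2$ has no zero in $\Cb$, there is a {\it Bezout partner} $\eta\in\A^2$ with $\det(m,\eta)=1$. (Solve in the disc algebra, approximate $\eta$ by polynomials in the disc variable and divide by the determinant.)
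\item[(b)] Every formal power series at a point of $\Gamma$ is the Taylor series of an element of $\A$ (Borel--Ritt).
\item[(c)] The equation $\db\phi=F$, with $F$ smooth on $\Cb$, has a solution smooth on $\Cb$, given by the Cauchy integral in the disc. It depends smoothly on parameters.
\item[(d)] A bounded holomorphic function with smooth boundary values on an open arc is smooth up to that arc.
\item[(e)] A smooth positive definite matrix function on $\Gamma$ equals $P^\dagger P$ with $P\in GL_2(\A)$, and $P$ can be chosen to depend smoothly on parameters. This is Theorem 8.1.1 of \cite{ps} applied to the square root of the matrix.
\end{itemize}

For $q\in\Sw$ the triangular representation of the Jost solutions \cite{ft} shows that $M(x,\cdot)=(\mu,\nu)$ has entries in $\A$, equals $1$ at $\la=\infty$ and depends smoothly on $x$ and on parameters. We write $M$ for its value at $x=0$. Call a matrix $M$ over $\A$ {\it admissible} if $M(\infty)=1$, neither column has a zero in $\Cb$, and
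\begin{equation}
M^\dagger M=\mat1b{\bar b}1\ \ \mbox{on }\Gamma,\qquad b\mbox{ flat at }\infty. \label{gram}
\end{equation}
No condition is placed on the zeros of $a=\det M$. We show that

\medskip\noindent{\it the map $q\mapsto M$ is a bijection of $\Sw$ onto the admissible matrices, and smooth families correspond to smooth families.}

\medskip
Jost vectors have no zeros, since they solve a linear equation and have nonzero limits. Conversely, let $\mu$ be the first column of an admissible matrix and $\eta$ a Bezout partner. On $\Gamma$ we have
\begin{equation}
\eta=\mu^\perp+\beta\mu,\qquad\beta=\mu^\dagger\eta. \label{beta}
\end{equation}
Adding $y\mu$ to $\eta$, with $y\in\A$, adds $y$ to $\beta$. By (b) we can therefore make $\beta$ flat at any chosen point of $\Gamma$. For now we make it flat at $\infty$, so that $\beta=\int_{\mathbb R}F(s)e^{-2i\la s}ds$ with $F\in\Sw$.

For $x\ge0$ we seek $m=e_1+\int_0^\infty L(x,s)e^{2i\la s}ds$, with $L(x,\cdot)$ square integrable, such that
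\begin{equation}
\xi:=m^\perp+\beta e^{2i\la x}m\in e_2+(H^2)^2. \label{mar}
\end{equation}
This is the Marchenko equation
\[
L^\perp(x,s)+F(x+s)e_1+\int_0^\infty F(x+s+s')L(x,s')ds'=0,\qquad s>0.
\]
If $\mathcal F$ is the operator with kernel $F(x+s+s')$, it reads
\[
(1+\mathcal F\mathcal F^*)\bar L_2=F(x+\cdot),\qquad L_1=-\mathcal F^*\bar L_2 .
\]
It is uniquely solvable, and $\|(1+\mathcal F\mathcal F^*)^{-1}\|\le1$. Differentiating the equation shows that $L$ is smooth and decreases rapidly in $x+s$ with all derivatives.

Define $\bar q(x)=iL_2(x,0)$, a Schwartz function on $[0,\infty)$. Integration by parts shows that $d=m_x-(U-i\la)m$ lies in $(H^2)^2$. For real $\la$ the matrix $U$ commutes with $\perp$, whence
\[
d^\perp+\beta e^{2i\la x}d=\xi_x-(U+i\la)\xi .
\]
The left side is square integrable. The right side lies in $\A^2$, because $\xi\in\A^2$, $\xi_1(\infty)=0$ and $U+i\la={\rm diag}(2i\la,0)+iQ$. So $d$ solves the homogeneous form of (\ref{mar}), and $d=0$. Thus $m$ is the Jost vector of $q$. At $x=0$ the vector $\mu$ solves (\ref{mar}) by (\ref{beta}), so $m(0,\cdot)=\mu$.

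No other $q$ on $[0,\infty)$ has this Jost vector at $x=0$. Indeed, for any such $q$ let $\xi$ solve $\xi_x=(U+i\la)\xi$ with $\xi(0)=\eta$. Its length does not increase with $x$ when ${\rm Im}\,\la\ge0$, so $\xi(x,\cdot)$ is bounded and holomorphic in $\Cp$. For real $\la$ it equals $\mu^\perp(x)+\beta e^{2i\la x}\mu(x)$. Hence $\mu(x,\cdot)$ solves (\ref{mar}), which determines $q$.

The vector $\sigma^1\nu$ is the right Jost vector of $-\bar q(-x)$, so $\nu$ determines $q$ on $x\le0$ in the same way. It remains to join the two halves. The ratios $z=\mu_2/\mu_1$ and $z^-=-\bar\nu_1/\bar\nu_2$ both satisfy $z_x=-2i\la z+i\bar q-iqz^2$. Their Taylor coefficients at $\la=\infty$ therefore obey
\begin{equation}
z_1=\tfrac12\bar q,\qquad z_{j+1}=\tfrac i2\partial_xz_j-\tfrac12q\sum_{l=1}^{j-1}z_lz_{j-l}. \label{ric}
\end{equation}
At $x=0$ these coefficients determine, and are determined by, the one-sided derivatives of $q$. Since $\bar b=\mu_1\bar\nu_2(z-z^-)$, the halves join smoothly exactly when $b$ is flat at $\infty$.

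Finally, for a smooth family $\mu(t)$ we may use $\eta(t_*)/\det(\mu(t),\eta(t_*))$ as a partner near $t=t_*$. The Marchenko equation involves only $F$ on $s>0$, which is then smooth in $t$. This proves the claim.

\subsection{Time evolution and conserved quantities}

For a localized solution, $V\to i\Omega_\pm\sigma^3$ as $x\to\pm\infty$, where $\Omega_\pm=\omega-c^\pm/(2\la)$. For real $\la\ne0$ the matrix $\partial_t\Phi_\pm-V\Phi_\pm$ solves the $x$-equation, and its asymptotics identify it as $-i\Omega_\pm\Phi_\pm\sigma^3$. By analytic continuation,
\begin{equation}
M_t=VM-iM\,{\rm diag}(\Omega_+,-\Omega_-) \label{Mt}
\end{equation}
on $\Cb\setminus\{0,\infty\}$. Let $T$ solve $T_t=V|_{x=0}T$ with $T(0)=1$. It is holomorphic in $\la\in\mathbb C\setminus\{0\}$ and satisfies
\begin{equation}
\det T=1,\qquad T(\bar\la)^\dagger T(\la)=1. \label{unit}
\end{equation}
With $\Theta_\pm=\int_0^t\Omega_\pm$ and $D={\rm diag}(e^{i\Theta_+},e^{-i\Theta_-})$ we obtain
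\begin{equation}
M(t)=TM_0D^{-1},\qquad a=a_0e^{-i(\Theta_+-\Theta_-)},\qquad b=b_0e^{i(\Theta_++\Theta_-)}. \label{evol}
\end{equation}

Now let $\theta$ be a real Laurent polynomial with a pole at $0$. {\it If $F$ and $Fe^{i\theta}$ are both smooth near $0$ on the real axis, then $F$ is flat at $0$.} Otherwise they would vanish to the same finite order, and $e^{i\theta}$ would have a limit at $0$.

Since $c\not\equiv0$, the function $\Theta_-$ has a pole at $0$ at some time. Then so has one of $\Theta_+\mp\Theta_-$, and hence $a_0$ or $b_0$ is flat. By (\ref{ab}) they cannot both be flat. If $b_0$ is flat, $\Theta_+-\Theta_-$ can never have a pole, so $c^+=c^-$. If $a_0$ is flat, $\Theta_++\Theta_-$ can never have a pole, so $c^+=-c^-$. In the latter case $a=a_0e^{-i\tau/\la}$ must be bounded in $\Cp$, which means $\tau\ge-s_0$. This proves that the conditions of Result 1 are necessary, and gives the stated formulas for $a$ and $b$.

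The usual integrals of motion are the coefficients in
\[
\log a\sim-i\sum_{j\ge1}\la^{-j}\int qz_j\,dx,\qquad\la\to\infty,
\]
with $z_j$ from (\ref{ric}). For type I they are all constant. For type II only the coefficient $-\frac i2\int|q|^2dx$ of $\la^{-1}$ changes, and it changes by $-i\tau$. This completes (\ref{typeII}). The zeros of $a$ in $\Cp$ stay fixed, so the gain in mass creates no soliton.

For a real field $a(0)=\cos\int v\,dx$. Type I thus requires $\int v\,dx\in\pi\mathbb Z$, and type II requires $\int v\,dx\in\pi/2+\pi\mathbb Z$. In particular a generic Schwartz datum has no localized solution on any time interval.

\subsection{Construction of the solutions}

Let $q_0$ satisfy one of the two conditions. Define $c^+$, $\Theta_\pm$, $D$, $a$ and $b$ accordingly, and put $f=e^{i(\Theta_++\Theta_-)}$. Flatness absorbs the singular exponentials, so $a$ and $b=fb_0$ are smooth on $I\times\Gamma$, and $b$ is flat at $\infty$. Since $a$ is bounded in $\Cp$, it is a smooth family in $\A$ by (d). We shall construct a matrix $T$ for which $TM_0D^{-1}$ is admissible.

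Put $Z=\{0,\infty\}$ for type I and $Z=\{\infty\}$ for type II. Then $f$ is smooth off $Z$, while at the points of $Z$ the function $b_0$ is flat and $a_0\ne0$. Choose a Bezout partner $\eta$ of $\mu_0$ with $\beta$ flat at $0$. Put $H=(\mu_0,\eta)$ and write $\nu_0=h\mu_0+a_0\eta$, with $h\in\A$.

Let $\chi$ be a smooth function on $\Cb$, equal to $1$ near $Z$ and supported where $a_0\ne0$. By (c) solve $\db\phi=(fh/a)\,\db\chi$, and set
\begin{equation}
y=\phi-\chi fh/a,\qquad g=fh+ya=(1-\chi)fh+\phi a. \label{yg}
\end{equation}
Then $y$ is holomorphic in $\Cp$ and smooth on $\Cb\setminus Z$, and $g\in\A$. Define
\begin{equation}
Y=\mat1y01,\qquad K=\mat1g0a,\qquad W=Ye^{i\Theta_+\sigma^3}H^{-1}. \label{W}
\end{equation}
Since $H^{-1}M_0=\left(\begin{smallmatrix}1&h\\0&a_0\end{smallmatrix}\right)$, multiplication gives
\begin{equation}
WM_0D^{-1}=K,\qquad \det W=1. \label{WK}
\end{equation}

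The matrix $W$ is singular at $0$ and $\infty$, but {\it $WW^\dagger$ is smooth and positive definite on $I\times\Gamma$.} Away from these two points this is clear. Near a point of $Z$ the matrix $K$ is invertible, and (\ref{WK}) gives
\[
WW^\dagger=K\mat1b{\bar b}1^{-1}K^\dagger .
\]
Near $0$ for type II the matrix $Y$ is smooth, and (\ref{beta}) gives
\[
WW^\dagger=Y\mat1{\beta e^{2i\Theta_+}}{\bar\beta e^{-2i\Theta_+}}{1+|\beta|^2}^{-1}Y^\dagger ,
\]
which is smooth because $\beta$ is flat.

By (e) we can write $(WW^\dagger)^{-1}=P^\dagger P$ with $P(t)\in GL_2(\A)$ smooth in $t$. Put
\begin{equation}
T=PW,\qquad M(t)=PK=TM_0D^{-1}. \label{TM}
\end{equation}
The matrix $T$ is unitary for real $\la\ne0$. By reflection it extends holomorphically to $\mathbb C\setminus\{0\}$, with $T(\bar\la)^\dagger T(\la)=1$. The matrix $M(t)$ has entries in $\A$ and satisfies (\ref{gram}). It is therefore unitary at $\infty$, and we use the constant unitary factor left free in $P$ to make $M(t,\infty)=1$. The function $\det P$ is invertible in $\A$ and has modulus one on $\Gamma$, so it is constant. Its value at $\infty$ is $1$, so (\ref{unit}) holds.

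The columns of $M(t)$ have no zeros off $\{0,\infty\}$ because $T$ is invertible, and they have unit length at these two points. Hence $M(t)$ is admissible, and section 2.1 gives a field $q\in C^\infty(I;\Sw)$. At $t=0$ we have $y\in\A$, so $T(0)$ is invertible over $\A$ and unitary on $\Gamma$. It is thus constant, and equals $1$ by the normalization. Therefore $q(0)=q_0$.

To verify the equation, let $E$ solve $E_x=UE$ with $E|_{x=0}=1$, and define $V=(ET)_t(ET)^{-1}$. This matrix satisfies the zero curvature condition. It is holomorphic for $\la\ne0$, traceless, and anti-Hermitian for real $\la$. Since $M(x,t)=ETM_0D^{-1}e^{-i\la x\sigma^3}$, equation (\ref{Mt}) holds for all $x$. Near $\infty$ in $\Cb$ it gives
\[
V=i\omega M\sigma^3M^{-1}+O(1/\la).
\]
The Taylor series of $M\sigma^3M^{-1}$ at $\infty$ satisfies the equations defining $R$. By reflection, $V$ has at most a pole at $\infty$, with polynomial part $i(\omega R)_+$.

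Near $0$ in $\Cb$ we have $T=\Lambda e^{i\Theta_+\sigma^3}\Lambda_0^{-1}$, where $\Lambda$ and $\Lambda_0$ are smooth and invertible and $\Lambda_0$ is independent of $t$. For type I they are $M(t)$ and $M_0$, and for type II they are $PY$ and $H$. Hence
\begin{equation}
T_tT^{-1}=\Lambda_t\Lambda^{-1}+i\Omega_+\Lambda\sigma^3\Lambda^{-1}. \label{pole}
\end{equation}
By reflection, and because $E$ is entire in $\la$, the order of the pole of $V$ at $0$ is at most that of $\Omega_+$. So $V$ has the form (\ref{lax}) and $q$ is a localized solution. Comparing (\ref{Mt}) with the same equation derived in section 2.2 shows that its boundary values are the prescribed $c^\pm$.

\subsection{Uniqueness and amplified solutions}

Let $T,T'$ belong to two solutions with the same $q_0$ and $c$. By section 2.2 they have the same $D$, so $T'T^{-1}=M'(t)M(t)^{-1}$. This matrix tends to $1$ at $\infty$ in $\Cb$, and by (\ref{unit}) it is regular at $\infty$. Liouville's theorem, (\ref{unit}) and section 2.1 now give
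\begin{equation}
q'(t)=q(t)\iff T'(t)=T(t)\iff T'T^{-1}\mbox{ is bounded near $0$ in }\Cp. \label{liou}
\end{equation}
For type I the matrix $M(t)$ is invertible at $0$, and uniqueness follows.

For type II we call a solution {\it adapted to $\eta$ at time $t$} if
\[
\Lambda=THe^{-i\Theta_+\sigma^3}=\big(\mu(t),\,e^{i\Theta_+}T\eta\big)
\]
is bounded near $0$ in $\Cp$. The solution built from $\eta$ in section 2.3 is adapted at all times, since there $\Lambda=PY$. As $\det\Lambda=1$, two solutions adapted to the same $\eta$ at time $t$ coincide at that time, by (\ref{liou}).

The quantity $p^2+|w|^2$ is independent of $x$, so $G$ has eigenvalues $\pm c$. If $c$ does not change sign, Gronwall's inequality gives for $\la\in\Cp$, $|\la|\le1$,
\begin{equation}
\|T\|\le Ce^{\frac12|\tau|\,|{\rm Im}\,\la^{-1}|},\qquad
C^{-1}\le|e^{i\Theta_+}|\,e^{-\frac12\tau|{\rm Im}\,\la^{-1}|}\le C. \label{grow}
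\end{equation}
For $c\le0$ every solution is therefore adapted to $\eta$, and the solution is unique.

Now let $c>0$. By the Paley--Wiener theorem in the variable $-1/\la$, the elements of $\A$ flat at $0$ are exactly
\[
y_\psi=i\int_0^\infty\psi(s)e^{-is/\la}ds,\qquad\psi\in\Sw,\quad\psi=0\mbox{ for }s\le0 .
\]
Moreover $y_\psi e^{i\tau/\la}$ is bounded near $0$ if and only if $\psi=0$ on $[0,\tau]$. Let $q_\psi$ be the solution built from $\eta_\psi=\eta+y_\psi\mu_0$. For a given solution, replacing $\eta$ by $\eta_\psi$ replaces $\Lambda$ by
\begin{equation}
\Lambda\mat1{y_\psi e^{2i\Theta_+}}01,\qquad 2\Theta_+=2\omega t+\tau/\la. \label{shift}
\end{equation}
So a solution adapted to $\eta_\psi$ at time $t$ is adapted to $\eta_{\psi'}$ exactly when $\psi=\psi'$ on $[0,\tau(t)]$. With (\ref{liou}) this gives the stated criterion for $q_\psi(t)=q_{\psi'}(t)$.

We must show that every solution is some $q_\psi$. Take any solution and evaluate all quantities at $t=t_1$. Let $\eta_1$ be a Bezout partner of $\mu(t_1)$ whose $\beta_1$ is flat at $0$. Then
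\[
\Lambda=(\mu(t_1),\eta_1)\mat1{\zeta e^{2i\Theta_+}}01 ,
\]
with $\zeta$ holomorphic in $\Cp$ and smooth off $\{0,\infty\}$. By (\ref{grow}), $\zeta$ is bounded near $0$. Multiplying the second column by $\mu(t_1)^\dagger$ gives $\zeta=\beta-\beta_1e^{-2i\Theta_+}$ on the real axis. By (d), $\zeta$ is smooth and flat at $0$.

Let $\chi_1$ be a cutoff equal to $1$ near $0$ and supported in a small neighbourhood of $0$. Solve $\db\phi_1=e^{i\tau/\la}\zeta\,\db\chi_1$. Since $\phi_1$ is holomorphic near $0$ in $\Cp$, we can make it flat there by (b). Then $-\chi_1\zeta+e^{-i\tau/\la}\phi_1$ belongs to $\A$ and is flat at $0$, so it equals some $y_\psi$. Near $0$ the function
\[
(\zeta+y_\psi)e^{2i\Theta_+}=e^{2i\omega t_1}\phi_1
\]
is bounded. By (\ref{shift}) our solution is adapted to $\eta_\psi$ at $t_1$, so it equals $q_\psi$ at $t_1$. Reversing time replaces $(\omega,c)$ by $(-\omega,-c)$, for which uniqueness has been proved. Hence $q=q_\psi$ on all of $I$.

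For real solutions let $\omega$ be odd, and write $\hat X(\la)=\sigma^3\overline{X(-\bar\la)}\sigma^3$. If $q$ is a solution, so is $\bar q$, with matrices $\hat M$ and $\hat T$. For real $q_0$ of type I, uniqueness makes $q$ real. For type II we replace $H$ by $(H+\hat H)/2$, which keeps $\det H=1$ and the flatness of $\beta$. The conjugate of a solution adapted to $\eta_\psi$ is then adapted to $\eta_{\bar\psi}$. So the solution built from $\eta$ is real, and $\bar q_\psi=q_{\bar\psi}$. Result 1 is proved.

Real data of type II do exist. For $s\ge0$ put
\[
A_1=e^{-(1-i\la)^{1/2}},\qquad A_2=e^{-(1+i/\la)^{1/2}-is/\la}.
\]
Both belong to $\A$. The only zero of $A_1$ is a flat one at $\infty$, and the only zero of $A_2$ is a flat one at $0$. Let $\Delta$ be the invertible element of $\A$ with $|\Delta|^2=|A_1|^2+|A_2|^2$ on $\Gamma$ and $\Delta(\infty)=e^{-1}$. Then
\[
M_0=\mat1{iA_1/\Delta}0{A_2/\Delta}
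\]
is admissible and $\hat M_0=M_0$. It defines a real Schwartz function with $a_0$ flat at $0$ and $s_0=s$. For any $c>0$ this datum starts infinitely many localized solutions of (\ref{dmkdv}), all gaining mass at the rate $2c(t)$.

\subsection{Exact solitons and strong localization}

If $b\equiv0$, then $a\in\A$ has modulus one on $\Gamma$ and is a finite Blaschke product, of degree $N$ say. The matrix $M(x,\cdot)$ is then unitary on $\Gamma$ and rational. These fields are the N-solitons, with breathers and multiple poles included. At a simple zero $\la_l$ of $a$ one has $\nu=\gamma_le^{2i\la_lx}\mu$, and (\ref{evol}) gives $\gamma_l(t)=\gamma_l(0)e^{2i\Theta_+(\la_l)}$. For $N=1$ and $\la_1=i\kappa$ this is the accelerating soliton found in \cite{ksn},
\[
v=\pm2\kappa\,{\rm sech}\big(2\kappa x+8\kappa^3t+\tau(t)/\kappa+{\rm const}\big).
\]
The solitons decay exponentially, and we now show that somewhat weaker decay already singles them out. Deducing such rigidity from the regularity of scattering data goes back, for the KdV equation, to \cite{zhang}.

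\medskip\noindent{\bf Result 2.} {\it Let $c\not\equiv0$, and let $\vartheta\ge0$ be nondecreasing on $[0,\infty)$ with $\vartheta(e^s)$ convex in $s$. If
\begin{equation}
\int_1^\infty\frac{\vartheta(x)}{x^2}\,dx=\infty, \label{logint}
\end{equation}
then every localized solution with $\int|q|e^{\vartheta(|x|)}dx<\infty$ at one instant is an N-soliton solution, $N\ge0$. If the integral (\ref{logint}) converges, there is a real datum of type I with this decay and with $b_0\not\equiv0$.}

\medskip
Thus the weight $e^{|x|/\log|x|}$ forces a soliton, while $e^{|x|/\log^2|x|}$ does not.

For the proof, iterate the equation $\Phi_x=U\Phi$. The term of degree $l$ in $a$ or $b$ is an integral over $x_1>\dots>x_l$ of a product of $l$ factors $q$, $\bar q$ and of $e^{\pm2i\la X}$, where $X=x_1-x_2+\dots\pm x_l$. We have $|X|\le2\max|x_i|$, and $|X|\le\max|x_i|$ when $l$ is odd. Summing over $l$, we find for real $\la$ and $j\ge1$
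\[
|a^{(j)}|,\ |b^{(j)}|\le4^je^{\|q\|_1}\int|x|^j|q|\,dx\le C4^j\mathcal M_j,\qquad \mathcal M_j=\sup_{x\ge1}x^je^{-\vartheta(x)}.
\]
Under (\ref{logint}) the slope of $\vartheta(e^s)$ is unbounded, so $\mathcal M_j$ is finite. Taking for $j$ the integer part of this slope at $s=\log r$, convexity gives $\sup_jr^j/\mathcal M_j\ge e^{\vartheta(r)}/r$ for $r\ge1$. Therefore
\[
\int_1^\infty r^{-2}\log\sup_j(r^j/\mathcal M_j)\,dr=\infty .
\]
By the Denjoy--Carleman theorem in Ostrowski's form \cite[ch.~IV]{koosis}, a function obeying these bounds is flat at a point only if it vanishes identically. By Result 1 either $a$ or $b$ is flat at $0$, and $a\not\equiv0$. So $b\equiv0$ at that instant, and hence at all times.

Suppose now that the integral converges. Let $\mathcal B$ be the Banach space of real functions with norm $\int|q|e^{\vartheta(|x|)}dx$. Only odd $l$ occur in $b$, so we can write $b=i\int B(X)e^{-2i\la X}dX$ with $B=q+B_3+B_5+\dots$, where the $l$-linear map $B_l$ has norm at most one on $\mathcal B$. By the inverse function theorem every small $B\in\mathcal B$ comes from a small $q\in\mathcal B$.

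By the Paley--Wiener construction \cite[ch.~IV]{koosis} there is a nonzero entire function $B_*$ of exponential type, real on the axis, with $|B_*(X)|\le e^{-\vartheta(|X|)-|X|^{1/2}}$ there. Take $B=\varepsilon B_*(X)\cos\varrho X$ with $\varrho$ large and $\varepsilon$ small. Then $b$ is nonzero and smooth, with compact support away from $0$.

It remains to see that this $q$ is in $\Sw$. Since $|b|<1$, (e) factorizes the matrix in (\ref{gram}) and gives an invertible admissible matrix. This defines $q'\in\Sw$ with the same $b$. As $\|q\|_1$ is small, the coefficient $a$ of $q$ has no zeros in $\Cb$ either. For each $x$ the matrix $M'(x)M(x)^{-1}$ is holomorphic and invertible in $\Cp$, continuous on $\Cb$, unitary on $\Gamma$ by (\ref{ab}), and equal to $1$ at $\infty$. So it is $1$, and $q=q'$.

\section{Localized solutions of the deformed KdV equation}

The dKdV equation is
\begin{equation}
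u_t-u_{xxx}-6uu_x=p_x,\qquad p_{xxx}+4up_x+2u_xp=0, \label{dkdv}
\end{equation}
where $p=g+c(t)$ in the notation of \cite{ksn}. We treat it together with its two-fold hierarchy \cite{kundu08}.

For real $u\in\Sw$ let $f_\pm\sim e^{\pm ikx}$, $x\to\pm\infty$, solve $f_{xx}+(u+k^2)f=0$. In this section $a$ and $b$ are defined by $f_-=a\bar f_++bf_+$ for real $k$. Then $|a|^2=1+|b|^2$, the functions $ka$ and $kb$ are smooth, and the reflection coefficient $\rho=b/a$ is in $\Sw$. At the finitely many simple zeros $i\kappa_l$ of $a$ one has $f_-=\gamma_lf_+$ \cite{dt,marchenko}.

The hierarchy is the compatibility condition with $f_t=Af_x-\frac12A_xf$, namely
\begin{equation}
u_t=\tfrac12A_{xxx}+2(u+k^2)A_x+u_xA,\qquad A=(\alpha_0\mathcal G)_++\tfrac12\sum_{j=1}^np_jk^{-2j}. \label{kdvh}
\end{equation}
Here $\alpha_0$ is a real polynomial in $k^2$, and $\mathcal G=1-u/(2k^2)+\dots$ is the asymptotic series of $f_+f_-/a$, whose coefficients are differential polynomials in $u$. Equation (\ref{dkdv}) is the case $\alpha_0=-4k^2$, $n=1$. For a localized solution the successive powers of $k$ in (\ref{kdvh}) show that $p_{1,x},\dots,p_{n,x}$ are Schwartz functions. So $p_j$ has limits $c_j^\pm(t)$, and $A$ tends to $\alpha_\pm=\alpha_0+\frac12\sum c_j^\pm k^{-2j}$.

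\medskip\noindent{\bf Result 3.} {\it Let the smooth functions $c_j^-$ be prescribed and not all identically zero. A real localized solution of (\ref{kdvh}) with datum $u_0\in\Sw$ exists if and only if $\rho_0$ is flat at $k=0$. It is unique, $c_j^+=c_j^-$, and with $\Theta=k\int_0^t\alpha_-$,
\begin{equation}
a=a_0,\qquad\rho=\rho_0e^{2i\Theta},\qquad\gamma_l=\gamma_l(0)e^{2i\Theta(i\kappa_l)}. \label{kdvev}
\end{equation}
If it decays exponentially at one instant, it is an N-soliton solution.}

\medskip
As in section 2.2 we find $\partial_tf_\pm=Af_{\pm,x}-\frac12A_xf_\pm\mp ik\alpha_\pm f_\pm$, whence
\[
a_t=ik(\alpha_--\alpha_+)a,\qquad b_t=ik(\alpha_-+\alpha_+)b,\qquad\gamma_{l,t}=ik(\alpha_-+\alpha_+)\big|_{i\kappa_l}\gamma_l .
\]
Since $|a|\ge1$, the function $ka$ is not flat. The italicized statement of section 2.2 then gives $\alpha_+=\alpha_-=:\alpha$, and shows that $kb$, and so $\rho$, is flat. This proves necessity and (\ref{kdvev}). Uniqueness follows because the scattering data determine $u$. If $u$ decays exponentially, $kb$ is analytic near the real axis and so vanishes identically.

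For existence we use a special case of the Faddeev--Marchenko theorem \cite[Theorem 3.5.1]{marchenko}. If $\rho\in\Sw$, $\rho(-k)=\bar\rho(k)$ and $|\rho|<1$ on the whole axis, then $\rho$, any distinct $\kappa_l>0$ and any positive norming constants are the scattering data of exactly one real potential with finite first moment. If $\rho_0$ is flat, the data (\ref{kdvev}) are of this kind, because the norming constants are fixed multiples of the $\gamma_l$ and $e^{2i\Theta(i\kappa_l)}>0$. The left and right reflection coefficients are both in $C^\infty(I;\Sw)$. Differentiating the two Marchenko equations on their half-lines gives $u\in C^\infty(I;\Sw)$.

To verify (\ref{kdvh}), put $h_\pm=\partial_tf_\pm\pm ik\alpha f_\pm$ and define $A,B$ by $h_\pm=Af_{\pm,x}+Bf_\pm$. Then
\begin{equation}
A=\frac{f_-h_+-f_+h_-}{2ika}=\alpha\,\frac{f_+f_-}a+\frac{f_-\partial_tf_+-f_+\partial_tf_-}{2ika}. \label{Aform}
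\end{equation}
By (\ref{kdvev}) we have $h_-=\gamma_lh_+$ at $i\kappa_l$, so $A$ has no poles in $\Cp$. For real $k$ we have $h_-=a\bar h_++bh_+$, so $A=(\bar f_+h_+-f_+\bar h_+)/(2ik)$ is real and even, and tends to $\alpha$ as $x\to+\infty$. Thus $A$ extends to an even holomorphic function of $k\ne0$.

By (\ref{Aform}), $A=O(k^{-2n})$ at $0$ and $A=\alpha_0f_+f_-/a+O(k^{-2})$ at $\infty$. So $A$ has the form required in (\ref{kdvh}). Finally $h_{\pm,xx}+(u+k^2)h_\pm=-u_tf_\pm$. Comparing the coefficients of $f_{\pm,x}$ and $f_\pm$ gives $B_x=-\frac12A_{xx}$ and then (\ref{kdvh}).

\section{Generalization to the two-fold hierarchy of the AKNS system}

Let $\omega$ be any real polynomial and $n\ge1$, and replace the time Lax operator in (\ref{lax}) by
\[
V=i(\omega R)_+-\frac i2\sum_{j=1}^n\la^{-j}G^{(j)},\qquad G^{(j)}=\mat{p_j}{-iw_j}{i\bar w_j}{-p_j}.
\]
If $q_t=X_\omega[q]$ denotes the undeformed AKNS flow, the zero curvature condition is
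\begin{equation}
q_t=X_\omega[q]+w_1,\qquad w_{j,x}=2qp_j+2iw_{j+1},\qquad p_{j,x}=-2\,{\rm Re}(\bar qw_j), \label{akns}
\end{equation}
with $w_{n+1}=0$. Up to normalization this is the two-fold hierarchy of \cite{ksn} under the reduction $r=\bar q$. It contains the deformed nonlinear Schr\"odinger and mKdV equations of all orders. For a localized solution, (\ref{akns}) shows in turn that $w_1,p_{1,x},w_2,p_{2,x},\dots$ are Schwartz functions. We prescribe the limits $c_j(t)$ of $p_j$ as $x\to-\infty$ and put $\tau_j=\int_0^tc_j$.

\medskip\noindent{\bf Result 4.} {\it Let the $c_j$ be smooth and not all identically zero on $I$, and let $q_0\in\Sw$. A localized solution of (\ref{akns}) with $q(0)=q_0$ exists in exactly the following two cases.

{\rm Type I.} $b_0$ is flat at $0$. The solution is unique, each $p_j$ tends to $c_j$ at both ends, and
\[
a=a_0,\qquad b=b_0\exp\Big(2i\omega t-i\sum_{j=1}^n\tau_j\la^{-j}\Big).
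\]

{\rm Type II.} $a_0$ is flat at $0$, $c_j\equiv0$ for all $j\ge2$, and $\tau_1\ge-s_0$ on $I$. Then $G^{(j)}\equiv0$ for $j\ge2$, and the solutions are those described in Result 1 with $c=c_1$.

Result 2 holds for every member of the hierarchy.}

\medskip
Indeed, let $c_j^\pm$ be the limits of $p_j$ and put $\Omega_\pm=\omega-\frac12\sum c_j^\pm\la^{-j}$. The derivation of (\ref{evol}) and of the alternative which follows it used only that $\Omega_\pm$ are real Laurent polynomials with polynomial part $\omega$. So either $b_0$ is flat and $c_j^+=c_j$, or $a_0$ is flat and $c_j^+=-c_j$.

In the first case the construction of section 2.3 applies as it stands, and (\ref{pole}) gives a pole of order at most $n$. Uniqueness follows from (\ref{liou}).

In the second case (\ref{evol}) gives
\[
\log|a/a_0|={\rm Im}\sum_{j=1}^n\tau_j\la^{-j}\qquad\mbox{in }\Cp .
\]
The functions $a$ and $a_0$ are bounded by one and have the same zeros. Dividing both by their Blaschke product, we see that the left side is a difference of two nonnegative harmonic functions. By Harnack's inequality each of these is $O(1/|\la|)$ as $\la\to0$ along any ray in $\Cp$. If the highest nonzero $\tau_j$ had $j\ge2$, the right side would grow like $|\la|^{-j}$ along some ray. Hence $c_j\equiv0$ for $j\ge2$.

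If $n\ge2$, then $p_n^2+|w_n|^2$ is independent of $x$ and tends to $c_n^2=0$, so $G^{(n)}=0$. Repeating this step reduces the system to $n=1$, which was solved for arbitrary $\omega$ in section 2. Finally, the proof of Result 2 used only the flatness of $a$ or $b$ and the invariance of the condition $b\equiv0$, so it applies here too.

\section{Concluding remarks}

We have passed from the soliton solutions of the deformed mKdV, KdV and focusing AKNS equations to their Cauchy problem in the Schwartz class. Solvability is decided by the behaviour of the scattering data at the pole of the time Lax operator. When the reflection coefficient is flat there, the picture of \cite{ksn} holds for all solutions: the evolution is global, unique and isospectral, and the integrals of motion are undeformed.

It was suggested in \cite{ksn} that driving from the boundaries might compensate for energy losses. A solution of type I cannot supply mass to the field. One of type II does so at the exact rate $2c(t)$ while remaining rapidly decreasing, but the initial profile and the boundary value then no longer determine the solution. This mechanism belongs to the first order deformation alone, and it is absent for the dKdV hierarchy.

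For type II with $c$ changing sign we have decided existence but have not listed all the solutions. We have also not treated the defocusing or unreduced AKNS systems, or the slowly decaying solutions which may issue from the remaining Schwartz data. The last problem, for deformations of higher order, seems the natural next step.

\end{document}
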